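\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\begin{center}
{\bf\large Analytic double null coordinates\\ for rotating black holes in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent We construct real analytic double null coordinates for the Myers--Perry and Kerr--(anti-)de Sitter spacetimes of positive mass, in every dimension $D\geq4$ and for arbitrary rotation parameters. The null hypersurfaces are regular on the axes, cross all horizons, and have no caustics between infinity and the singular radius. For Kerr--Newman--(anti-)de Sitter spacetimes, subextremal or not, we prove the same on an optimal range of radii, which ends at the closed null equatorial circle. This strengthens the theorem of Franzen and Gir\~ao~\cite{FG}, which gives $C^\infty$ coordinates between the Cauchy and event horizons of subextremal Kerr--Newman--de Sitter black holes.

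\tableofcontents

\section{Introduction}

The Kerr--(anti-)de Sitter metrics of Gibbons, L\"u, Page and Pope~\cite{GLPP} are rotating black hole solutions of
$$R_{\mu\nu}=(D-1)\lambda\, g_{\mu\nu}$$
in dimension $D=n+2\geq4$. For $\lambda=0$ they are the metrics of Myers and Perry~\cite{MP}. We write them without polar coordinates. Let $\bbS$ be the unit sphere in $\bbR^{n+1}$. Let $A$ be the antisymmetric matrix with blocks $\bigl(\begin{smallmatrix}0&-a_i\\a_i&0\end{smallmatrix}\bigr)$, together with a zero block of size one if $D$ is even. The $a_i$ are the rotation parameters. Put
$$B=-A^2,\qquad \Xi=1+\lambda B,$$
and denote by $a_0^2$ the least eigenvalue of $B$. As usual, we assume that $\Xi$ is positive definite. In Boyer--Lindquist coordinates $t\in\bbR$, $s=r^2$, $x\in\bbS$, the metric is
\begin{equation}\label{metric}
g=-W(1-\lambda s)\,dt^2+\frac{w}{4\Delta}\,ds^2+G+\frac{\eta}{w}\,(W\,dt-\omega)^2,
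\end{equation}
where
\begin{gather*}
W=\langle\Xi^{-1}x,x\rangle,\qquad w=\langle(s+B)^{-1}x,x\rangle,\qquad \Delta=1-(\lambda+\eta)s,\\
\omega=\langle\Xi^{-1}Ax,dx\rangle,\qquad \beta=\langle\Xi^{-1}Bx,dx\rangle,\qquad
G=\langle(s+B)\Xi^{-1}dx,dx\rangle+\frac{\lambda(1-\lambda s)}{W}\,\beta^2,
\end{gather*}
and
\begin{equation}\label{vac}
\eta=\frac{2M}{\sqrt{\det(s+B)}},\qquad M>0,\qquad s>-a_0^2.
\end{equation}
This is~\cite[(8)]{GLPP}, with $(\mu_i,\varphi_i)$ the polar coordinates of $x$ in the $i$th plane. For odd $D$ the range of $s$ may include negative values. It cannot be enlarged, because $g(\partial_t,\partial_t)$ is unbounded as $s\searrow-a_0^2$.

For $D=4$, with rotation parameter $a$ and $\Lambda=3\lambda$, the choice
\begin{equation}\label{KN}
\eta=\frac{2Mr-e^2}{r^2(r^2+a^2)}
\end{equation}
gives the Kerr--Newman--(anti-)de Sitter metric. The longitude used in~\cite{FG} is our $\phi+\lambda at$.

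To treat both families at once, we allow $\eta$ to be any analytic function on an interval $I=(s_0,\infty)$, $s_0\geq-a_0^2$, which is analytic in $1/r$ at $r=\infty$ and vanishes there. Throughout, analytic means real analytic. The zeros of $\Delta$ in $I$ are the {\em horizons}. They cut $\bbR\times I\times\bbS$ into {\em blocks}. We assume nothing about their number or multiplicity.

Pretorius and Israel~\cite{PI} introduced the quasi-spherical light cones of Kerr and showed that they have no caustics for $r>0$. Al Balushi and Mann~\cite{AM} extended this to four-dimensional Kerr--(anti-)de Sitter. Imseis, Al Balushi and Mann~\cite{IAM} treated Kerr--Newman--anti-de Sitter. They found caustics inside the inner horizon, at zeros of the radial potential, and concluded that there are none outside that horizon. Noda and Ong~\cite{NO} studied the link between caustics and closed null curves. The smoothness of the coordinates on the axis was proved by Dafermos and Luk~\cite{DL} for the Kerr interior. Franzen and Gir\~ao~\cite{FG} proved it for the region $r_-<r<r_+$ of Kerr--Newman--de Sitter, by an argument which uses subextremality and the sign of $\Lambda$.

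In higher dimensions, Al Balushi, Hennigar, Kunduri and Mann~\cite{AHKM} constructed double null coordinates for odd $D$ and equal rotation parameters. There the tortoise coordinate depends only on $r$. Caustics of singly rotating superentropic black holes are studied in~\cite{WW}. The case of several spins is raised in~\cite{IAM}, and the lack of a general higher-dimensional construction is noted in~\cite{AHKM}. We know of no later solution.

We prove the following.
\begin{itemize}
\item If $\eta\geq0$, the quasi-spherical light cones of~\eqref{metric} have no caustics on $I$ and define analytic double null coordinates in every block (Theorem~\ref{main}). This covers~\eqref{vac} on the whole range $s>-a_0^2$, for all $D$, $a_i$ and $\lambda$.
\item One analytic advanced null chart crosses all the horizons, degenerate or not. At each nondegenerate horizon there is an analytic double null chart which includes the bifurcation sphere (Theorem~\ref{hor}).
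\item For~\eqref{KN}, with $a>0$, $M\geq0$ and any charge, the same conclusions hold for $r>r_0$, where $r_0$ is the nonnegative root of
$$(1+\lambda a^2)\,r^2(r^2+a^2)+a^2(2Mr-e^2).$$
This region contains all horizons of positive radius. If $e\neq0$, no optical function at all exists on a region $r>r_1$ with $r_1<r_0$ (Theorem~\ref{charged}).
\end{itemize}
Our null hypersurfaces are normalized at infinity, and those of~\cite{FG} at the event horizon. Remark~\ref{FGrmk} shows that the spheres of~\cite{FG} are analytic as well.

The idea of comparing with the spacetime of zero mass comes from~\cite{PI,AM}, where it is applied to elliptic integrals in one polar angle. With several rotation parameters, the separated coordinates degenerate on the axes and whenever two parameters coincide. We avoid these coordinates by treating the eikonal equation as a Hamilton--Jacobi equation on $T^*\bbS$, with $s$ as time. Its Hamiltonians, for all radii and all masses, Poisson commute. This is a form of the known separability of these metrics~\cite{FKK}. The main new observation is that adding mass lowers their Hessian in the momenta (Lemma~\ref{mass}). A comparison principle (Lemma~\ref{compare}) then transfers the absence of caustics from the round light cones to the black hole. That principle is related to the symplectic Sturm theorems~\cite{Arnold}, to the commutation of Hamilton--Jacobi semigroups~\cite{BT}, and to the regularity of solutions that can be run both forward and backward~\cite{BCJS}. We give a direct proof of it.

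Section~\ref{null} contains the general construction, and Section~\ref{four} the charged case. Two algebraic calculations are left to the appendices.

\section{Double null coordinates in all dimensions}\label{null}

\subsection{Construction of the coordinates}

\subsubsection{The eikonal equation}

Let $\bbT$ be the torus of rotations in the planes of $A$. It acts by isometries, and ``invariant'' and ``equivariant'' refer to this action. The matrix $J=(s+B)^{-1}A$ lies in the Lie algebra of $\bbT$. Let $Z$ be the vector field $x\mapsto Jx$, and define
$$q=W^{-1}\langle\Xi^{-1}(s+B)^{-1}x,x\rangle,\qquad \Upsilon=\Delta q+\lambda+\eta.$$
In Appendix~\ref{appA} we check that $G$ is positive definite, that
\begin{equation}\label{ident}
\frac wW=\lambda+(1-\lambda s)q,\qquad 1-sq\geq0,\qquad \Upsilon=\frac wW+\eta(1-sq),
\end{equation}
and that
\begin{equation}\label{inverse}
w\,g^{-1}=4\Delta\,\partial_s^2+w\,G^{-1}-\frac{\Upsilon}{\Delta}\,\partial_t^2-\frac{\eta}{\Delta}\bigl(2\,\partial_tZ+(1-\lambda s)Z^2\bigr).
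\end{equation}
Products of vectors or of forms are symmetric products. Throughout this section we assume
\begin{equation}\label{pos}
\Upsilon>0\quad\text{on } I\times\bbS.
\end{equation}
By~\eqref{ident}, this is automatic when $\eta\geq0$. It implies that $G+\frac\eta w\omega^2$ is positive definite and that $g$ is Lorentzian on each block (Appendix~\ref{appA}).

For $(x,p)\in T^*\bbS$, put
$$z=w\,G^{-1}(p,p),\qquad C_s=q-z,\qquad R_s=\Delta C_s+\lambda+\eta=\Upsilon-\Delta z.$$
The functions $C_s$ do not depend on $\eta$. They satisfy
\begin{equation}\label{commute}
\{C_s,C_{s'}\}=0\qquad\text{for all } s,s'>-a_0^2
\end{equation}
(Appendix~\ref{appB}). Let $C^\circ=1/(s+a_0^2)$ and $R^\circ>0$ be the values of $C_s$ and $R_s$ at $(x,0)$, with $x$ an eigenvector of $B$ for $a_0^2$.

We look for an invariant function $r_\star(s,x)$ such that $t\pm r_\star$ have null gradients. Since $Zr_\star=0$, formula~\eqref{inverse} shows that it is enough to solve
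\begin{equation}\label{eik}
2\Delta\,\partial_sr_\star=\sqrt{R_s(x,d_xr_\star)}.
\end{equation}
In each block, choose a primitive $\varrho(s)$ of $\sqrt{R^\circ}/(2\Delta)$, and write $r_\star=\varrho(s)+\sigma(s,x)$. Then~\eqref{eik} becomes
\begin{equation}\label{HJ}
\partial_s\sigma+H_s(x,d_x\sigma)=0,\qquad
H_s=\frac{\sqrt{R^\circ}-\sqrt{R_s}}{2\Delta}=\frac{C^\circ-C_s}{2\bigl(\sqrt{R^\circ}+\sqrt{R_s}\bigr)}.
\end{equation}
The last expression is analytic wherever $R_s>0$, horizons included.

\subsubsection{The light rays and the coordinate $r_\star$}\label{rays}

Define
$$\Sigma=\{(x,p):\ \text{there is }\vartheta\in\bbS\text{ with } C_s(x,p)=C_s(\vartheta,0)\text{ for all } s\}.$$
This set is compact, because $z$ is positive definite in $p$. By~\eqref{pos}, $R_s>0$ on $\Sigma$ for $s\in I$.

The function $s(1-sC_s)$ is analytic in $1/s$ at infinity. Hence
$$sR_s=sC_s+(\lambda+\eta)\,s(1-sC_s)$$
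is analytic in $1/r$ there. On the zero section it tends to $1/W>0$, by~\eqref{ident}. Since $C^\circ-C_s=O(s^{-2})$, the function $r^3H_s$ is analytic in $(1/r,x,p)$ near $\{0\}\times\Sigma$. So~\eqref{HJ} is regular at infinity when $1/r$ is used as time.

Fix $s_1\in I$. Let $\cO\supset\Sigma$ be the open set on which $(s+a_0^2)R_s>0$ for all $s\in[s_1,\infty]$. It is a union of joint level sets of the $C_s$, and these are compact. On $\cO$ we have the analytic functions
$$F_s=\int_s^\infty H_{s'}\,ds',\qquad s\in[s_1,\infty].$$
By~\eqref{commute}, they commute with each other and with all the $C_s$. Their flows are therefore complete and preserve $\Sigma$.

We write $\Phi_F$ for the time-one map of the Hamiltonian $-F$. Thus $\Phi_{F+F'}=\Phi_F\circ\Phi_{F'}$ for commuting functions. It follows that $s\mapsto\Phi_{F_s}(\vartheta,0)$ is the solution of Hamilton's equations for $H_s$ which equals $(\vartheta,0)$ at $s=\infty$. Denote its base point by $X_s(\vartheta)$. As $s_1$ is arbitrary, this defines equivariant maps $X_s:\bbS\to\bbS$ for all $s\in I$, analytic in $(s,\vartheta)$. For $D=4$ they describe the generators of the cones of~\cite{PI,AM}.

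We say that {\em there are no caustics on $I$} if $dX_s$ is everywhere invertible for each $s\in I$. In the rest of this subsection we assume that this is so. It will be proved in Theorems~\ref{main} and~\ref{charged}.

Each $X_s$ is then a covering of the simply connected manifold $\bbS$, hence a diffeomorphism. Its inverse $\vartheta(s,x)$ is analytic. The image of the zero section under $\Phi_{F_s}$ is Lagrangian, so it is the graph of a closed analytic form $p_s$. For closed forms, transport of the graph by Hamilton's equations is equivalent to
\begin{equation}\label{transport}
\partial_sp_s+d_x\bigl[H_s(x,p_s(x))\bigr]=0.
\end{equation}
Since $p_\infty=0$, the function
$$\sigma(s,x)=\int_s^\infty H_{s'}(x,p_{s'}(x))\,ds'$$
satisfies $d_x\sigma=p_s$ and solves~\eqref{HJ}. It is invariant, is analytic on $I\times\bbS$, and tends uniformly to zero at infinity. This defines $r_\star$. We set
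$$u=\frac{r_\star-t}{2},\qquad v=\frac{r_\star+t}{2}.$$

\subsubsection{The coordinate $x_\star$ and the form of the metric}

Let $R$ and $H$ be the values of $R_s$ and $H_s$ at $(x,d_x\sigma)$. The derivative along the rays is
$$\cD=\partial_s+\partial_pH_s=\partial_s+\frac{w}{2\sqrt R}\,G^{-1}d_x\sigma,$$
and $\cD\vartheta=0$. With $\cN=w\Delta/\Upsilon$, equations~\eqref{inverse} and~\eqref{eik} give
\begin{equation}\label{grads}
\grad t=-\frac1\cN\Bigl(\partial_t+\frac\eta\Upsilon Z\Bigr),\qquad
\grad r_\star=\frac1\cN\,\frac{2\Delta\sqrt R}{\Upsilon}\,\cD,\qquad
\cD r_\star=\frac{\Upsilon}{2\Delta\sqrt R}.
\end{equation}
Define functions $h_0(s)$ and $h_1(s,x)$, with values in the Lie algebra of $\bbT$, by
$$h_0'=\frac{\eta}{2\Delta\sqrt{R^\circ}}\,J,\qquad \cD h_1=\frac{\eta H}{\sqrt{RR^\circ}}\,J.$$
Here $h_0$ is any primitive in each block, and $h_1$ vanishes at one fixed value of $s$. So $h_1$ is invariant and analytic on all of $I\times\bbS$. The angular coordinate is
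$$x_\star=\exp(h_0+h_1)\,\vartheta\in\bbS.$$

\begin{lem}\label{chart}
Suppose that there are no caustics on $I$. On each block, $(u,v,x_\star)$ is an analytic diffeomorphism onto an open subset of $\bbR^2\times\bbS$, and
\begin{equation}\label{dn}
g=4\cN\,du\,dv+\gamma(dx_\star-b\,dv,\,dx_\star-b\,dv),\qquad b=\frac{2\eta}{\Upsilon}\,Jx_\star,
\end{equation}
with $\gamma$ positive definite. If the lower end of the block is a horizon, the surfaces of constant $u$ and $v$ are analytically embedded $n$-spheres.
\end{lem}

\begin{proof}
Because $h=h_0+h_1$ is invariant, the map $\vartheta\mapsto\exp(h(s,\vartheta))\vartheta$ has the inverse $x_\star\mapsto\exp(-h(s,x_\star))x_\star$. So $(t,s,x_\star)$ are analytic coordinates. Because $r_\star$ is invariant, its $s$-derivative at fixed $x_\star$ is $\cD r_\star\neq0$. This proves the first claim.

Equivariance gives $Zx_\star=Jx_\star$. The definition of $h$ gives $\cD x_\star=\eta Jx_\star/(2\Delta\sqrt R)$. In the new coordinates, \eqref{grads} therefore reads
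$$\grad v=\frac{1}{2\cN}\,\partial_u,\qquad \grad u=\frac1{2\cN}\,(\partial_v+b).$$
These null vectors span a timelike plane, whose orthogonal complement is the tangent space to the surface of constant $u$ and $v$. This proves~\eqref{dn}, with $\gamma$ the induced metric.

At a horizon, $|\varrho|\to\infty$ while $\sigma$ stays bounded. At infinity, $\sigma\to0$. So if the lower end of the block is a horizon, then on each line of constant $x_\star$ the monotone function $r_\star$ has the same range as $\varrho$. Each of its level sets is then an analytic graph over the whole of $\bbS$.
\end{proof}

In the innermost block, a surface of constant $u$ and $v$ may be cut off by the boundary $s=s_0$. For $D=4$, the function $-\cN$ is the $\Omega^2$ of~\cite{FG}.

\subsection{Regularity of the coordinates}

\subsubsection{The spacetime of zero mass}

A bar will denote the value of a quantity for $\eta=0$, with the same $A$ and $\lambda$. Barred quantities are defined for all $s>-a_0^2$. In this case the cones are the round ones, and we can write them down.

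\begin{lem}\label{flat}
Let $y=\langle(s+B)\Xi^{-1}x,x\rangle^{1/2}$. For each $s>-a_0^2$, the map $\Phi_{\bar F_s}$ sends the zero section onto the graph of $\bar p_s=\beta/(yW)$.
\end{lem}

\begin{proof}
On $\bbS$ we have $\langle\Xi^{-1}x,dx\rangle=-\lambda\beta$ and $\langle(s+B)\Xi^{-1}x,dx\rangle=(1-\lambda s)\beta$. Evaluating these forms on the tangent vector $\xi=(s+B)^{-1}x-wx$ gives
$$\lambda\beta(\xi)=W(w-q),\qquad (1-\lambda s)\beta(\xi)=W-wy^2.$$
Hence
$$G(\xi,\cdot)=\bigl[-\lambda-w(1-\lambda s)+(1-\lambda s)(w-q)\bigr]\beta=-\frac wW\,\beta.$$
It follows that $z(\bar p_s)=-\beta(\xi)/(y^2W)$, and so
$$\bar R_s(x,\bar p_s)=\frac wW-(1-\lambda s)\,z(\bar p_s)=\frac1{y^2}.$$
Next, $1-\lambda y^2=(1-\lambda s)W$ and $2y\,dy=W\,ds+2(1-\lambda s)\beta$. For $\lambda s\neq1$ the form
$$\frac{dy}{1-\lambda y^2}=\frac{\sqrt{\bar R_s(x,\bar p_s)}}{2\bar\Delta}\,ds+\bar p_s$$
is closed. This says that $\bar p_s$ is closed and satisfies~\eqref{transport} with $\bar H_s$. By continuity the same holds for $\lambda s=1$. Finally, $\bar p_s$ is analytic in $1/r$ and vanishes at $r=\infty$.
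\end{proof}

\subsubsection{Convexity in the momenta}

\begin{lem}\label{affine}
Let $z(p)$ be a positive definite quadratic form, let $\ell_1,\ell_2$ be affine functions of one variable, and let $f_j'=\ell_j^{-1/2}$. Suppose that, at some $p$ and with $z=z(p)$,
$$\ell_1(0)>0,\qquad\ell_1(z)>0,\qquad 1\leq\frac{\ell_2(0)}{\ell_1(0)}\leq\frac{\ell_2(z)}{\ell_1(z)}.$$
Then $0<\partial_p^2(f_2\circ z)\leq\partial_p^2(f_1\circ z)$ at $p$.
\end{lem}

\begin{proof}
Choose linear coordinates in which $z=|p|^2$. The Hessian of $f_j\circ z$ has the eigenvalue $2\ell_j(z)^{-1/2}$ on $p^\perp$. On $p$ it has the eigenvalue
$$2f_j'+4zf_j''=2\ell_j(0)\,\ell_j(z)^{-3/2}.$$
The hypothesis gives $\ell_2(z)\geq\ell_1(z)$ and $\ell_2(0)/\ell_1(0)\leq(\ell_2(z)/\ell_1(z))^{3/2}$. These are the required inequalities between the eigenvalues.
\end{proof}

\begin{lem}\label{mass}
If $\eta(s)\geq0$, then $0<\partial_p^2H_s\leq\partial_p^2\bar H_s$ at every point of $\Sigma$.
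\end{lem}

\begin{proof}
At fixed $x$, both Hamiltonians are functions of the same quadratic form $z$, with
$$4\,\partial_zH_s=(\Upsilon-\Delta z)^{-1/2},\qquad 4\,\partial_z\bar H_s=(\bar\Upsilon-\bar\Delta z)^{-1/2}.$$
By~\eqref{ident}, $\Upsilon\geq\bar\Upsilon>0$. Also $\bar R_s>0$ on $\Sigma$. Since $\bar\Delta\Upsilon-\Delta\bar\Upsilon=\bar\Delta(\lambda+\eta)-\Delta\lambda=\eta$, we have
$$\frac{R_s}{\bar R_s}-\frac{\Upsilon}{\bar\Upsilon}=\frac{\eta z}{\bar R_s\bar\Upsilon}\geq0.$$
Now apply Lemma~\ref{affine}.
\end{proof}

\subsubsection{A comparison principle}

For the next lemma, let $\cO\subset T^*\bbS$ be any open set, and let $\Sigma\subset\cO$ be any compact set which contains the zero section. Let $\cA\subset C^\infty(\cO)$ be a vector space of Poisson commuting functions whose flows are complete and preserve $\Sigma$. We give $\cA$ the $C^2_{\rm loc}$ topology. Call $F\in\cA$ {\em convex} if $\partial_p^2F\geq0$ on $\Sigma$. Call it {\em graphical} if the image of the zero section under $\Phi_F$ is everywhere transverse to the fibers.

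\begin{lem}\label{compare}
Let $K_\tau$, $\tau\in[0,1]$, be a continuous path of convex graphical elements of $\cA$, with $K_0=0$. If $K_1=P+Q$, with $P,Q\in\cA$ convex, then $P$ is graphical.
\end{lem}

\begin{proof}
{\bf (a) (A Riccati inequality.)} Let $F$ be convex, and consider an orbit of $-F$ in $\Sigma$ during unit time. Split $T(T^*\bbS)$ into horizontal and vertical parts with the round connection, and use a parallel orthonormal frame along the base curve. The splitting is symplectic, so the linearized flow has the form
$$\dot\xi=\mathsf a\,\xi-(\partial_p^2F)\,\pi,\qquad \dot\pi=\mathsf c\,\xi-\mathsf a^T\pi,$$
with $\mathsf c$ symmetric. The matrices $\mathsf a$ and $\mathsf c$ are bounded in terms of the $C^2$ norm of $F$ on $\Sigma$. Suppose that a Lagrangian plane is carried along the orbit and stays transverse to the fibers. It is then a graph $\pi=S\xi$, with $S$ symmetric, and
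$$\dot S=\mathsf c-\mathsf a^TS-S\mathsf a+S(\partial_p^2F)S.$$
If $\dot E=\mathsf aE$ and $E(0)=1$, it follows that $(E^TSE)^{\textstyle\cdot}\geq E^T\mathsf cE$. So a lower bound for $S$ at the start gives a lower bound along the whole orbit. Likewise, an upper bound at the end gives an upper bound along the whole orbit. The new bounds depend only on the given ones and on the $C^2$ norm of $F$.

\smallskip\noindent
{\bf (b) (A continuity argument.)} Let $P_\tau$ and $Q_\tau$ be continuous paths of convex elements, with $P_0=Q_0=0$ and with $P_\tau+Q_\tau$ graphical for every $\tau\in[0,1]$. We claim that, for every $\tau$,
\begin{equation}\label{broken}
\alpha P_\tau\ \text{ and }\ P_\tau+\alpha Q_\tau\ \text{ are graphical for all }\alpha\in[0,1].
\end{equation}
The set $\mathcal T$ of those $\tau$ for which~\eqref{broken} holds contains $0$, and it is open by compactness. Let $\tau\in\mathcal T$. Carry a tangent plane of the zero section by the flow of $-P_\tau$ for unit time, and then by the flow of $-Q_\tau$ for unit time. As the flows commute, \eqref{broken} says that the plane stays transverse to the fibers.

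At the start, $S=0$. At the end, $S$ is bounded independently of $\tau$ and of the initial point, because $P_\tau+Q_\tau$ is graphical on the compact interval $[0,1]$. By~(a), $S$ is bounded above and below along both legs, uniformly for $\tau\in\mathcal T$. A limit of graphs of uniformly bounded matrices is a graph. Hence $\mathcal T$ is closed, and $\mathcal T=[0,1]$.

\smallskip\noindent
{\bf (c) (Conclusion.)} Apply~(b) to $(P_\tau,Q_\tau)=(K_\tau,0)$. It shows that $\alpha K_1$ is graphical for all $\alpha\in[0,1]$. We may therefore apply~(b) again, to $(P_\tau,Q_\tau)=(\tau P,\tau Q)$. This shows that $P$ is graphical.
\end{proof}

\subsubsection{Absence of caustics}

\begin{thm}\label{main}
Let $D\geq4$, $\Xi>0$ and $\eta\geq0$ on $I$. Then there are no caustics on $I$. Consequently, on every block $(u,v,x_\star)$ is a double null coordinate system which is analytic with respect to the Boyer--Lindquist coordinates, axes included, and all the conclusions of Lemma~\ref{chart} hold.

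In particular, this is true on the whole range $r^2>-a_0^2$ for every Myers--Perry and Kerr--(anti-)de Sitter metric of positive mass.
\end{thm}

\begin{proof}
Fix $s_1\in I$. Take $\Sigma$ as in Subsection~\ref{rays}, and work on the intersection of the sets $\cO$ defined there for $\eta$ and for $0$. Let $\cA$ be the span of all $F_s$ and $\bar F_s$ with $s\geq s_1$. Both $H_s$ and $\bar H_s$ are functions of $C_s$. So, by~\eqref{commute}, $\cA$ has the properties required for Lemma~\ref{compare}.

As $s$ runs from $\infty$ to $s_1$, the functions $\bar F_s$ form a continuous path which starts at $0$. They are convex by Lemma~\ref{mass} and graphical by Lemma~\ref{flat}. Moreover,
$$\bar F_{s_1}=F_{s_1}+\int_{s_1}^\infty(\bar H_s-H_s)\,ds,$$
and both terms on the right are convex by Lemma~\ref{mass}. Lemma~\ref{compare} shows that $F_{s_1}$ is graphical. This means that $dX_{s_1}$ is everywhere invertible.
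\end{proof}

\subsection{Extension across the horizons}

At a horizon $s=s_h$ we have $\Upsilon=R=R^\circ=\lambda+\eta=1/s_h$. In particular $s_h>0$. Put
$$\kappa=\sqrt{s_h}\,\Delta'(s_h),\qquad J_h=(1-\lambda s_h)\,J(s_h).$$
For~\eqref{vac}, these are the surface gravity and the angular velocities of~\cite[(10), (11)]{GLPP}.

\begin{lem}\label{coeff}
Suppose that there are no caustics on $I$. As functions of $(s,x_\star)$, the quantities $w$, $\Upsilon$, $\sigma$, $b$ and $\gamma$ extend analytically to $I\times\bbS$, and $\gamma$ remains positive definite.
\end{lem}

\begin{proof}
Let $\hat x=\exp(h_1)\vartheta$. The map $(s,x)\mapsto(s,\hat x)$ is an equivariant analytic diffeomorphism of $I\times\bbS$, and $x_\star=\exp(h_0(s))\hat x$. An invariant function thus has the same expression in $(s,x_\star)$ as in $(s,\hat x)$. This settles everything except $\gamma$.

Write $p=d_x\sigma$. The tangent spaces to the surfaces of constant $u$ and $v$ form the bundle
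$$\mathcal E=\ker\bigl(\sqrt R\,ds+2\Delta\,p\bigr),$$
which is analytic over $I\times\bbS$. On $\mathcal E$ we have
$$g=G+\frac\eta w\,\omega^2+\frac{w\Delta}{R}\,p^2,\qquad
\exp(-h_0)\,dx_\star=d\hat x-\frac{\eta}{\sqrt{RR^\circ}}\,(J\hat x)\,p=:\Theta.$$
Both right-hand sides are analytic across the horizons. At a horizon $\mathcal E=T\bbS$, and the first is positive definite. There the second equals $d\hat x\circ(1-s_h\eta\,Z\otimes p)$, which is invertible because $p(Z)=0$.

Pushing $g|_{\mathcal E}$ forward by $\Theta$ therefore gives invariant Riemannian metrics on $\bbS$, analytic in $s\in I$. The metric $\gamma$ is obtained from them by the rotation $\exp(h_0(s))$, which leaves them unchanged.
\end{proof}

\begin{thm}\label{hor}
Suppose that~\eqref{pos} holds and that there are no caustics on $I$.
\begin{enumerate}
\item[\rm(a)] In the coordinates $(v,s,x_\star)$, the metrics of the blocks join to an analytic Lorentzian metric on $\bbR\times I\times\bbS$.
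\item[\rm(b)] Let $s_h$ be a horizon with $\kappa\neq0$. For suitable constants of integration in $\varrho$, put
$$U=\operatorname{sgn}(s-s_h)\exp(2\kappa u),\qquad V=\exp(2\kappa v),\qquad x_h=\exp(-2vJ_h)\,x_\star.$$
Then, for some $\delta>0$, the metric extends to an analytic Lorentzian metric in double null form on $\{|UV|<\delta\}\times\bbS$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Substitute $du=dr_\star-dv$ in~\eqref{dn}. The form
$$\cN\,dr_\star=\frac w\Upsilon\Bigl(\frac{\sqrt{R^\circ}}2\,ds+\Delta\,d\sigma\Bigr)$$
is analytic by Lemma~\ref{coeff}, and so are the other coefficients. At a horizon the metric equals
$$2w\sqrt{s_h}\,ds\,dv+\gamma(dx_\star-b\,dv,\,dx_\star-b\,dv),$$
which is Lorentzian.

(b) The function $\varrho'-1/(2\kappa(s-s_h))$ is analytic at $s_h$. Choose the constants in the two adjacent blocks so that $2\kappa\varrho-\log|s-s_h|$ is analytic. Then $UV=(s-s_h)f(s,x_h)$, with $f$ positive and analytic. By the implicit function theorem and the compactness of $\bbS$, $s$ is an analytic function of $(UV,x_h)$ for $|UV|<\delta$. Since $\gamma$ is invariant, \eqref{dn} becomes
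$$g=\frac{\cN}{\kappa^2UV}\,dU\,dV+\gamma\bigl(dx_h-U\tilde b\,dV,\,dx_h-U\tilde b\,dV\bigr),\qquad
\tilde b=\frac1{\kappa UV}\Bigl(\frac\eta\Upsilon J-J_h\Bigr)x_h.$$
The function $\cN$ has a simple zero at $s_h$, and $\eta J/\Upsilon=J_h$ there. So $\cN/(UV)$ is analytic and nonzero, and $\tilde b$ is analytic.
\end{proof}

\section{The optimal range for Kerr--Newman--(anti-)de Sitter spacetimes}\label{four}

Let $D=4$, $a>0$, $M\geq0$ and $\Xi_a:=1+\lambda a^2>0$, and let $\eta$ be given by~\eqref{KN}. Theorem~\ref{main} applies only where $2Mr\geq e^2$. To go further we compare with the spacetime of zero mass at a shifted radius. The polynomial
$$\Pi(r)=\Xi_a\,r^2(r^2+a^2)+a^2(2Mr-e^2)$$
is strictly increasing for $r\geq0$, and $\Pi(0)\leq0$. Let $r_0$ be its unique nonnegative root. If $e=0$, then $r_0=0$.

\begin{thm}\label{charged}
On $I=(r_0^2,\infty)$, condition~\eqref{pos} holds and there are no caustics. Hence the conclusions of Lemma~\ref{chart} and Theorem~\ref{hor} hold on the region $r>r_0$, which contains every horizon of positive radius.

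If $e\neq0$, there is no $C^1$ function with nowhere vanishing null gradient on any neighborhood of the circle $\{t=0,\ r=r_0,\ \theta=\pi/2\}$.
\end{thm}

\begin{proof}
{\bf (a) (The Hamiltonian.)} Here $B=\operatorname{diag}(a^2,a^2,0)$. With $\theta$ the colatitude and $|p|$ the round norm, put
$$\Delta_\theta=1+\lambda a^2\cos^2\theta,\qquad k_0=\frac{\sin^2\theta}{\Delta_\theta},\qquad k=k_0+\frac{\Delta_\theta}{a^2}|p|^2,\qquad
\zeta=1-\frac{a^2\Delta}{s+a^2}=\frac{\Pi(r)}{(r^2+a^2)^2}.$$
We have $0\leq k_0\leq1$, because $\Delta_\theta-\sin^2\theta=\Xi_a\cos^2\theta$. Also
$$W=\frac{\Delta_\theta}{\Xi_a},\qquad w=\frac{s+a^2\cos^2\theta}{s(s+a^2)},\qquad
G=\frac{s+a^2\cos^2\theta}{\Delta_\theta}\,d\theta^2+\frac{s+a^2}{\Xi_a}\sin^2\theta\,d\phi^2.$$
These give
$$C_s=\frac1s-\frac{a^2k}{s(s+a^2)}+\frac{a^2(1-\lambda s)}{s(s+a^2)^2}\,p_\phi^2,\qquad
\Upsilon=\frac{1-k_0+k_0\zeta}{s}.$$
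As $\zeta>0$ for $r>r_0$, condition~\eqref{pos} holds. At a horizon $\zeta=1$, so its radius exceeds $r_0$.

The smooth function $p_\phi$ is conserved and vanishes on the zero section. The term in $p_\phi^2$ does not affect Hamiltonian vector fields on $\{p_\phi=0\}$. We may therefore delete it, both for $\eta$ and for $0$, without changing the images of the zero section. With $r=a\tan\chi$, formula~\eqref{HJ} then becomes
$$H_s\,ds=a\,\psi(k,\zeta)\,d\chi,\qquad \psi(k,\zeta)=\frac{k}{1+\sqrt{1-k+k\zeta}}.$$
For $\eta=0$, the function $\zeta$ is replaced by $\bar\zeta(\chi)=\Xi_a\sin^2\chi$.

\smallskip\noindent
{\bf (b) (Convexity.)} We have $2\,\partial_k\psi=(1-k+k\zeta)^{-1/2}$. For $0<\zeta_1\leq\zeta_2$, the ratio
$$\frac{1-k+k\zeta_2}{1-k+k\zeta_1}=1+\frac{(\zeta_2-\zeta_1)k}{1-k+k\zeta_1}$$
is at least $1$ and is nondecreasing in $k\in[0,1]$. Lemma~\ref{affine}, applied to the quadratic form $k-k_0$, gives
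\begin{equation}\label{psi}
0<\partial_p^2\psi(k,\zeta_2)\leq\partial_p^2\psi(k,\zeta_1)\qquad\text{on }\{k\leq1\}.
\end{equation}

\smallskip\noindent
{\bf (c) (The shift.)} Let $r_0=a\tan\chi_0$. For $r>r_0$, since $M\geq0$,
$$\Pi(r)=\Pi(r)-\Pi(r_0)\geq\Xi_a(r^2-r_0^2)(r^2+r_0^2+a^2)\geq\Xi_a(r-r_0)^2(r^2+a^2).$$
Hence
\begin{equation}\label{shift}
\zeta(\chi)\geq\Xi_a\,\frac{a^2(r-r_0)^2}{(r^2+a^2)(r_0^2+a^2)}=\bar\zeta(\chi-\chi_0).
\end{equation}
Fix $\chi_1\in(\chi_0,\pi/2)$. We apply Lemma~\ref{compare} with $\Sigma=\{k\leq1\}$, with $\cO=\{k<1+\delta\}$ for a small $\delta>0$, and with $\cA$ the space of smooth functions of $k$. The functions
$$K(\chi)=a\int_\chi^{\pi/2}\psi(k,\bar\zeta(\chi'))\,d\chi',\qquad \chi_1-\chi_0\leq\chi\leq\pi/2,$$
are convex by~\eqref{psi} and graphical by Lemma~\ref{flat}. We have $K(\pi/2)=0$ and $K(\chi_1-\chi_0)=P+Q$, where
\begin{align*}
P&=a\int_{\chi_1}^{\pi/2}\psi(k,\zeta(\chi))\,d\chi,\\
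Q&=a\int_{\chi_1}^{\pi/2}\bigl[\psi(k,\bar\zeta(\chi-\chi_0))-\psi(k,\zeta(\chi))\bigr]\,d\chi+K(\pi/2-\chi_0).
\end{align*}
Both are convex, by~\eqref{psi} and~\eqref{shift}. So $P$ is graphical, which means that there is no caustic at $r=a\tan\chi_1$.

\smallskip\noindent
{\bf (d) (Optimality.)} If $e\neq0$, then $r_0>0$. On the equator, $g(\partial_\phi,\partial_\phi)=\Pi(r)/(\Xi_a^2r^2)$. So the equatorial circles with $0<r<r_0$ are closed timelike curves, and every neighborhood of the circle in the statement contains one. A nonzero null vector is never orthogonal to a timelike vector. A function with nowhere vanishing null gradient would thus be strictly monotone along a closed curve, which is impossible.
\end{proof}

\begin{rmk}\label{FGrmk}
The function $r_\star$ of~\cite{FG} is a different solution of~\eqref{eik}. It is defined for $\lambda>0$ and $r_-<r<r_+$, and is shown there to be $C^\infty$. By its construction, as $r\nearrow r_+$ the form $d_xr_\star$ tends uniformly to the analytic form
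$$p_+=a^2\sqrt\lambda\,\Delta_\theta^{-1}\sin\theta\cos\theta\,d\theta.$$
For $r_-\leq r\leq r_+$ we have $\Delta\leq0$, so $R_s\geq\Upsilon>0$ on all of $T^*\bbS$. The flow of $H_s$ is therefore analytic, and it is complete by~\eqref{commute}. It carries the graph of $p_+$ onto the graphs of $d_xr_\star$. These thus form an analytic family of submanifolds. They are transverse to the fibers because $r_\star$ is smooth. So $d_xr_\star$ is analytic, and by~\eqref{eik} so is $r_\star$. The $C^\infty$ spheres of~\cite{FG} are therefore analytic.
\end{rmk}

\appendix

\section{The inverse of the metric}\label{appA}

Let $Y$ be the symmetric operator on $T_x\bbS$ obtained by applying $B$ and projecting orthogonally. Its eigenvalues lie between the least and the greatest eigenvalue of $B$. For $\xi\in T_x\bbS$,
$$(1+\lambda Y)^{-1}\xi=\Xi^{-1}\xi+\frac{\lambda\beta(\xi)}{W}\,\Xi^{-1}x.$$
Indeed, the right-hand side is tangent, and its image under $\Xi$ projects to $\xi$. We also have
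$$(s+Y)(1+\lambda Y)^{-1}=s+(1-\lambda s)Y(1+\lambda Y)^{-1},$$
and the same identity with $B$ in place of $Y$. Combining these formulas gives
\begin{equation}\label{GY}
G(\xi,\xi)=\langle(s+Y)(1+\lambda Y)^{-1}\xi,\xi\rangle.
\end{equation}
So $G$ is positive definite for $s>-a_0^2$.

The first identity in~\eqref{ident} follows from $\Xi=\lambda(s+B)+1-\lambda s$, and it implies the third. As $\beta(Z)=0$, we have $G(Z,\cdot)=\omega$. Therefore
$$0\leq G(Z,Z)=\omega(Z)=\langle\Xi^{-1}B(s+B)^{-1}x,x\rangle=W(1-sq),$$
which is the second.

Suppose that $\lambda s\neq1$. With respect to $-W(1-\lambda s)dt^2+G$, the form $W\,dt-\omega$ is dual to $-(1-\lambda s)^{-1}\partial_t-Z$. Its squared norm is
$$-\frac W{1-\lambda s}+W(1-sq)=-\frac{sw}{1-\lambda s}.$$
The formula for the inverse of a rank one perturbation now gives
$$g^{-1}=\frac{4\Delta}w\,\partial_s^2+G^{-1}-\frac{\partial_t^2}{W(1-\lambda s)}-\frac{\eta(1-\lambda s)}{w\Delta}\Bigl(\frac{\partial_t}{1-\lambda s}+Z\Bigr)^2.$$
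Using~\eqref{ident} and $\lambda\Delta+\eta=(1-\lambda s)(\lambda+\eta)$, this becomes~\eqref{inverse}. The case $\lambda s=1$ follows by continuity.

The metric induced on a sphere of constant $t$ and $s$ is $G+\frac\eta w\omega^2$. Relative to $G$, its eigenvalues are $1$ and $1+\frac\eta w\omega(Z)=W\Upsilon/w$. So it is positive definite when $\Upsilon>0$. The normal plane is spanned by the orthogonal vectors $\grad t$ and $\grad s$, and $g^{tt}g^{ss}=-4\Upsilon/w^2<0$. Thus $g$ is Lorentzian.

\section{The functions $C_s$ are in involution}\label{appB}

We prove~\eqref{commute} by the classical argument of St\"ackel, in sphero-conal coordinates. By~\eqref{GY},
$$C_s=q-w\,\langle(1+\lambda Y)(s+Y)^{-1}p,p\rangle.$$
This expression makes sense for every symmetric matrix $B$ with $1+\lambda B>0$ and $s+B>0$. The bracket is continuous in $(B,x,p)$. We may therefore assume that $B$ has simple eigenvalues and that no component of $x$ in an eigenbasis vanishes.

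As a rational function of $s$, $w$ then has $n$ simple zeros $-y_1,\dots,-y_n$, one between each pair of consecutive poles. The vectors $\xi_\alpha=(B-y_\alpha)^{-1}x$ are tangent to $\bbS$ and satisfy $Y\xi_\alpha=y_\alpha\xi_\alpha$. Differentiating $\langle(B-y_\alpha)^{-1}x,x\rangle=0$ shows that the round gradient of $y_\alpha$ is $-2\xi_\alpha/|\xi_\alpha|^2$. So the $y_\alpha$ are orthogonal local coordinates. With $p_\alpha$ the conjugate momenta,
$$C_s=q-\sum_\alpha\frac{w}{s+y_\alpha}\,\frac{4(1+\lambda y_\alpha)\,p_\alpha^2}{|\xi_\alpha|^2}.$$
It follows that
$$\det(s+B)\,C_s=s^n+\sum_{j<n}I_js^j,$$
with functions $I_j$ on phase space which do not depend on $s$.

At $s=-y_\alpha$ we have $w=0$ and $\partial_sw=-|\xi_\alpha|^2$. By the first identity in~\eqref{ident}, we also have $q=-\lambda/(1+\lambda y_\alpha)$ there. Hence
$$C_{-y_\alpha}=4(1+\lambda y_\alpha)\,p_\alpha^2-\frac\lambda{1+\lambda y_\alpha}.$$
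So $\sum_jI_j(-y_\alpha)^j$ is a function of $(y_\alpha,p_\alpha)$ alone. Consequently $\sum_j(-y_\alpha)^j\,dI_j$ is a combination of $dy_\alpha$ and $dp_\alpha$, and
$$\sum_{j,l}(-y_\alpha)^j(-y_{\alpha'})^l\,\{I_j,I_l\}=0$$
for $\alpha\neq\alpha'$. For $\alpha=\alpha'$ the same sum vanishes by antisymmetry. The Vandermonde matrix of the $y_\alpha$ is invertible, so $\{I_j,I_l\}=0$ for all $j$ and $l$. This proves~\eqref{commute}.

\begin{thebibliography}{99}

\bibitem{AHKM} Al Balushi, A., Hennigar, R.A., Kunduri, H.K.\ and Mann, R.B.,
Holographic complexity of rotating black holes (2020). arXiv:2010.11203.

\bibitem{AM} Al Balushi, A.\ and Mann, R.B.,
Null hypersurfaces in Kerr-(A)dS spacetimes.
Classical Quantum Gravity 36 (2019), 245017.

\bibitem{Arnold} Arnold, V.I.,
The Sturm theorems and symplectic geometry.
Funct.\ Anal.\ Appl.\ 19 (1985), 251--259.

\bibitem{BT} Barles, G.\ and Tourin, A.,
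Commutation properties of semigroups for first-order Hamilton--Jacobi equations and application to multi-time equations.
Indiana Univ.\ Math.\ J.\ 50 (2001), 1523--1544.

\bibitem{BCJS} Barron, E.N., Cannarsa, P., Jensen, R.\ and Sinestrari, C.,
Regularity of Hamilton--Jacobi equations when forward is backward.
Indiana Univ.\ Math.\ J.\ 48 (1999), 385--409.

\bibitem{DL} Dafermos, M.\ and Luk, J.,
The interior of dynamical vacuum black holes I: The $C^0$-stability of the Kerr Cauchy horizon (2017). arXiv:1710.01722.

\bibitem{FG} Franzen, A.T.\ and Gir\~ao, P.M.,
Regularity of a double null coordinate system for Kerr--Newman--de Sitter spacetimes (2020). arXiv:2008.13513.

\bibitem{FKK} Frolov, V.P., Krtou\v s, P.\ and Kubiz\v n\'ak, D.,
Separability of Hamilton--Jacobi and Klein--Gordon equations in general Kerr-NUT-AdS spacetimes.
J.\ High Energy Phys.\ 02 (2007), 005.

\bibitem{GLPP} Gibbons, G.W., L\"u, H., Page, D.N.\ and Pope, C.N.,
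Rotating black holes in higher dimensions with a cosmological constant.
Phys.\ Rev.\ Lett.\ 93 (2004), 171102. arXiv:hep-th/0409155.

\bibitem{IAM} Imseis, M.T.N., Al Balushi, A.\ and Mann, R.B.,
Null hypersurfaces in Kerr--Newman--AdS black hole and super-entropic black hole spacetimes.
Classical Quantum Gravity 38 (2021), 045018.

\bibitem{MP} Myers, R.C.\ and Perry, M.J.,
Black holes in higher dimensional space-times.
Ann.\ Physics 172 (1986), 304--347.

\bibitem{NO} Noda, S.\ and Ong, Y.C.,
Null hypersurface caustics, closed null curves, and super-entropy (2020). arXiv:2009.13448.

\bibitem{PI} Pretorius, F.\ and Israel, W.,
Quasi-spherical light cones of the Kerr geometry.
Classical Quantum Gravity 15 (1998), 2289--2301.

\bibitem{WW} Wu, D.\ and Wu, P.,
Null hypersurface caustics for high dimensional superentropic black holes (2021). arXiv:2104.10476.

\end{thebibliography}
\end{document}
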